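# UNIFORM FLUCTUATIONS OF BERRY'S NODAL SETS AND THE FUNCTIONAL BREUER–MAJOR THEOREM IN $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2020, Peccati and Vidotto [PV20] showed that the normalised nodal length of Berry's random wave, indexed by rectangles, converges to a Wiener sheet in the sense of finite-dimensional distributions. Functional convergence was later obtained in [NPV23], but only for discretised or truncated versions of this field. We prove it for the field itself, and also for the number of phase singularities. The convergence is uniform over any finite-dimensional family of convex sets and holds with all moments. The proof combines the cancellation of the second Wiener chaos with a Rosenthal inequality for non-linear functionals of Gaussian fields, valid as soon as some power of the correlations is summable. The same inequality shows that the functional Breuer–Major theorem holds on $\mathbb Z^d$ for every square-integrable function, with no further assumption.

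**Keywords:** Berry's random wave, Nodal sets, Wiener chaos, Functional limit theorems, Breuer–Major theorem, Maximal inequalities

**AMS MSC:** 60G60, 60F17, 60G15, 60E15, 35P20

## 1 Introduction

### 1.1 Overview

Wiener chaos expansions give a precise picture of the nodal set of Berry's random wave in finitely many windows. The second chaos reduces to a boundary term, the fourth chaos dominates, and the others are discarded by a variance estimate. The high-energy limit is a white noise [NPR19, PV20]. It has remained open whether this convergence is uniform in the window, and in particular whether the nodal length converges to the Wiener sheet as a random function [PV20, NPV23]. The obstacle is that a variance bound on infinitely many chaoses does not give tightness.

The same obstacle appears in the Breuer–Major theorem [BM83]. Its finite-dimensional form needs only a finite second moment, whereas its functional form [NN20] assumes a moment of order $p>2$.

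We settle both problems. Our starting point is the scheme of Notarnicola [Not20], from which we take two ingredients. The first is the chaos expansion for the common zeros of several fields, in which Green's identity cancels the second chaos. The second is the control of high chaoses by separating singular (strongly correlated) pairs of cells from non-singular ones. We extend this separation from pairs to tuples of any length, which turns the variance estimate into an estimate on all moments.

**Notation.** We write $|A|$ for Lebesgue measure, $Q_k=k+[0,1)^d$ for $k\in\mathbb Z^d$, and $\|\cdot\|_p$ for $L^p$-norms. For $V>0$, $\mathcal B(V)$ is the set of finitely supported real families $w=(w_k)$ with $|w_k|\le1$ and $\sum_k|w_k|\le V$. The white noise $W$ is the centred Gaussian process with $\mathbb E[W(A)W(B)]=|A\cap B|$. Convergence in law in $\ell^\infty(\mathcal C)$ is understood as in [VW96], with outer expectations where needed. Constants $C,c>0$ may change from line to line and never depend on the asymptotic parameters.

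### 1.2 The models and relevant existing results

**Berry's random wave.** Let $f_1,f_2$ be independent centred Gaussian fields on $\mathbb R^2$ with covariance $J_0(\|x-y\|)$. They are real-analytic and satisfy $\Delta f_i=-f_i$. The nodal length and the number of phase singularities in $A$ are
$$Z_1(A)=\mathcal H^1(A\cap\{f_1=0\}),\qquad Z_2(A)=\#(A\cap\{f_1=f_2=0\}).$$
Dilating $A$ by a factor $R$ amounts to working at energy $R^2$. Set
$$m_1=\frac1{2\sqrt2},\quad m_2=\frac1{4\pi},\quad \sigma_1^2=\frac1{256\pi},\quad\sigma_2^2=\frac{11}{64\pi^3}.$$
Then $\mathbb E Z_\ell(A)=m_\ell|A|$, and for $R\ge3$ we define
$$\mathcal X^{(\ell)}_R(A)=\frac{Z_\ell(RA)-m_\ell R^2|A|}{\sigma_\ell R\sqrt{\log R}}.$$
This normalisation was found by Berry [Ber02] and justified in [NPR19], together with a central limit theorem. We use the following result of [PV20].

> **(PV)** For $\ell\in\{1,2\}$ and closed axis-parallel rectangles $A_1,\dots,A_m$, the vector $(\mathcal X_R^{(\ell)}(A_i))_{i\le m}$ converges in law to $(W(A_i))_{i\le m}$ as $R\to\infty$.

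The same paper proves functional convergence for the fourth chaotic projection of the nodal length. In [NPV23], the second chaos is shown to be uniformly negligible. Functional convergence is then deduced for the nodal length sampled on a slowly refining grid, or truncated at a slowly growing chaos order.

**Subordinated Gaussian fields.** Let $(X_k)_{k\in\mathbb Z^d}$ be a stationary centred Gaussian field with unit variance and covariance $\rho$. Let $\varphi$ be a function such that, for some integer $r\ge1$,
$$\mathbb E[\varphi(X_0)^2]<\infty,\qquad \varphi\text{ has Hermite rank at least }r,\qquad\sum_k|\rho(k)|^r<\infty. \tag{1.1}$$
Put $\sigma^2=\sum_k\mathbb E[\varphi(X_0)\varphi(X_k)]$. We use the following result of [BM83].

> **(BM)** The variables $n^{-d/2}\sum_{k\in nQ_j}\varphi(X_k)$, $j\in\mathbb Z^d$, converge in finite-dimensional distributions to independent $\mathcal N(0,\sigma^2)$ variables.

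For $d=1$, tightness was proved in [CS89, BH02] under fast decay of the Hermite coefficients of $\varphi$. Nourdin and Nualart [NN20] proved it when $\varphi(X_0)\in L^p$ for some $p>2$, which leaves the natural endpoint $p=2$. We also recall a preprint of Mansanarez, Poly and Zheng [MPZ26], quoted from memory and not used below. It reaches $p=2$ for $d=1$ by a martingale method, when the sequence or a suitable decimation of it is non-deterministic.

### 1.3 Our main results

**Definition 1.1.** A family $\mathcal C$ of non-empty compact convex subsets of $[0,1]^d$ is *admissible* if there are $C_0,D\ge1$ such that, for every $\delta\in(0,1]$, $\mathcal C$ contains a $\delta$-net for the Hausdorff distance with at most $C_0\delta^{-D}$ elements.

Boxes, balls, ellipsoids, and polytopes with a bounded number of vertices form admissible families. For $t\in[0,1]^d$ we write $[0,t]=\prod_i[0,t_i]$.

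**Theorem 1.2.** *Let $\ell\in\{1,2\}$ and let $\mathcal C$ be an admissible family in $[0,1]^2$.*

(i) *(Uniform convergence) As $R\to\infty$, $\mathcal X_R^{(\ell)}$ converges in law to $W$ in $\ell^\infty(\mathcal C)$. In particular, $t\mapsto\mathcal X_R^{(\ell)}([0,t])$ converges to the standard Wiener sheet in the Skorokhod space $D([0,1]^2)$.*

(ii) *(Moments) For every $p<\infty$,*
$$\sup_{R\ge3}\Big\|\sup_{A\in\mathcal C}|\mathcal X_R^{(\ell)}(A)|\Big\|_p<\infty .$$

**Theorem 1.3.** *Assume (1.1) and let $\mathcal C$ be an admissible family in $[0,1]^d$. As $n\to\infty$, the process*
$$\mathcal S_n(A)=n^{-d/2}\sum_k|nA\cap Q_k|\,\varphi(X_k)$$
*converges in law to $\sigma W$ in $\ell^\infty(\mathcal C)$. In particular,*
$$t\mapsto n^{-d/2}\sum_{k:\ 0\le k_i<\lfloor nt_i\rfloor}\varphi(X_k)$$
*converges in $D([0,1]^d)$ to $\sigma$ times the standard Wiener sheet.*

**Some remarks.**

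**(a)** Theorem 1.2 identifies the discrepancy of the nodal set:
$$\frac{\sup_{A\in\mathcal C}\big|Z_\ell(RA)-m_\ell R^2|A|\big|}{R\sqrt{\log R}}\longrightarrow\sigma_\ell\sup_{A\in\mathcal C}|W(A)|,$$
in law and with all moments. All moments of $\mathcal X_R^{(\ell)}(A)$ also converge to the Gaussian ones.

**(b)** The chaoses of order at least six are smaller than the fourth only by a factor $\sqrt{\log R}$. A maximal inequality of Rademacher–Menshov type, based on variances alone, loses $(\log R)^2$ in the plane. Mixing arguments are not available either, since $f_i$ is determined by its restriction to any square.

**(c)** Theorem 1.3 adds nothing to the hypotheses of (BM). It applies, for instance, to singular spectral measures with polynomial Fourier decay [Sal51]. For these, the sequence and all its decimations are deterministic.

**(d)** The family of all convex sets is not admissible, and our results do not cover it.

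### 1.4 Further connection with the literature

*Singular cells.* The partition used in [Not20] goes back to [ORW08, DNPR19], where it serves to estimate variances. Other recent limit theorems for Berry's model can be found in [Gro26, GPS26].

*Moment bounds.* Products of functions of weakly correlated Gaussian variables were estimated in terms of $L^2$-norms in [Taq77, Sou01, BS13]. For a Rosenthal inequality, the factors coming from repeated indices must essentially be measured in $L^1$. We achieve this by applying hypercontractivity with an exponent adapted to each tuple.

*Other tools.* Chaining with scale-dependent truncation is classical for independent variables [AP86, Oss87]. The stability argument in Appendix B is in the spirit of [NS16].

### 1.5 Plan of the paper

Section 2 states the abstract inequalities (Theorem 2.2) and deduces Theorem 1.3. Section 3 proves Theorem 1.2. Appendix A contains the proof of Theorem 2.2, and Appendix B that of an approximation lemma.

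## 2 Wiener chaos and abstract moment inequalities

### 2.1 Preliminaries

We refer to [Jan97] for the following facts. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^\nu$. Let $\Pi_q$ be the projection of $L^2(\gamma)$ onto the $q$-th chaos, and $\Pi_{\ge q}=\sum_{q'\ge q}\Pi_{q'}$. A function $g$ has *rank at least $q$* if $g=\Pi_{\ge q}g$. For functionals of a whole Gaussian field we write $\mathrm{proj}_q$ and $\mathrm{proj}_{\ge q}$.

For $a\in[0,1]$, the operator $T_ag(x)=\int g(ax+\sqrt{1-a^2}\,y)\,\gamma(dy)$ multiplies the $q$-th chaos by $a^q$. Nelson's inequality states that
$$\|T_ag\|_p\le\|g\|_s\qquad\text{if }1\le s\le p\text{ and }a^2(p-1)\le s-1. \tag{2.1}$$
Consequently, for $F$ in the sum of the chaoses of order at most $q$,
$$\|F\|_p\le C_{p,q}\|F\|_2,\qquad\text{and}\qquad\|\Pi_qg\|_2\le C_{q,s}\|g\|_s\quad(s>1). \tag{2.2}$$
The second bound also holds for $s=1$ when $q=0$.

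Let $X,X'$ be jointly Gaussian, each with law $\gamma$, and let $\theta$ be the operator norm of their cross-covariance. If $g$ and $h$ have rank at least $q$, then
$$|\mathbb E[g(X)h(X')]|\le\theta^q\|g\|_2\|h\|_2. \tag{2.3}$$
None of these constants depends on $\nu$.

We also need two facts on admissible families. Let $\mathbb B$ be the closed unit ball. For a compact convex $B\subset[0,1]^d$ and $\delta\le1$, put $B^+=B+\delta\mathbb B$ and $B^-=\{x:x+\delta\mathbb B\subset B\}$. Every compact convex $A$ within Hausdorff distance $\delta$ of $B$ satisfies
$$B^-\subset A\subset B^+,\qquad\text{and}\qquad|B^+\setminus B^-|\le C_d\,\delta. \tag{2.4}$$

**Lemma 2.1.** *Let $\mathcal C$ be admissible and $p\ge8D$. Let $Y$ be a process on $\mathcal C$ whose paths are continuous for the pseudo-distance $|A\triangle B|$. If $\|Y(A)\|_p\le1$ and $\|Y(A)-Y(B)\|_p\le|A\triangle B|^{1/2}$ for all $A,B$, then*
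$$\Big\|\sup_A|Y(A)|\Big\|_p\le C,\qquad\Big\|\sup_{|A\triangle B|\le\varepsilon}|Y(A)-Y(B)|\Big\|_p\le C\varepsilon^{1/4}.$$

*Proof.* By (2.4), the packing numbers of $\mathcal C$ for $|A\triangle B|^{1/2}$ at scale $u\le1$ are $O(u^{-2D})$. The chaining bound [VW96, Theorem 2.2.4], applied with the function $x^p$, bounds the modulus at scale $u$ by $Cu^{1-4D/p}\le Cu^{1/2}$. Both claims follow. ∎

### 2.2 A Rosenthal inequality and a maximal inequality

Let $I$ be a finite set and let $(X_k)_{k\in I}$ be jointly Gaussian vectors, each with law $\gamma$. No stationarity is assumed. Let $\theta_{jk}\in[0,1]$ be the operator norm of the cross-covariance of $X_j$ and $X_k$. Fix an integer $r\ge1$ and set
$$\Theta=\max_j\sum_k\theta_{jk}^r\ \ge1,\qquad S(w,g)=\sum_kw_k\,g(X_k).$$
If $w\in\mathcal B(V)$ and $g$ has rank at least $q$, where $0\le q\le r$, then (2.3) and Hölder's inequality give
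$$\|S(w,g)\|_2^2\le\Theta\,V^{2-q/r}\,\|g\|_2^2. \tag{2.5}$$

**Theorem 2.2.**

(i) *(Rosenthal inequality) Let $p\ge2$ be an even integer, $V\ge1$, $w\in\mathcal B(V)$ and $h\in L^p(\gamma)$. Then*
$$\|S(w,\Pi_{\ge r}h)\|_p\le C_{p,r}\,\Theta^2\big(V^{1/2}\|h\|_2+V^{1/p}\|h\|_p\big).$$

(ii) *(Maximal inequality) Let $N=\#I$ and let $\mathcal W$ be a family of functions $I\to[0,1]$. Assume that, for every integer $j\ge0$, $\mathcal W$ is covered by at most $C_12^{Dj}$ brackets $\{w:w^-\le w\le w^+\}$ with $w^\pm:I\to[0,1]$ and $\sum_k(w_k^+-w_k^-)\le2^{-j}N$. Then every $\psi\in L^2(\gamma)$ of rank at least $r$ satisfies*
$$\Big\|\sup_{w\in\mathcal W}|S(w,\psi)|\Big\|_2\le C_{r,D,C_1}\,\Theta^2\sqrt N\,\|\psi\|_2.$$

The proof is deferred to Appendix A.

### 2.3 Application: proof of Theorem 1.3

Take $I=\{0,\dots,n-1\}^d$, so that $\Theta\le\sum_k|\rho(k)|^r$. For Borel sets $A\subset[0,1]^d$ put $w^A_k=|nA\cap Q_k|$. Since $w^A-w^B\in\mathcal B(n^d|A\triangle B|)$, (2.5) gives
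$$\|\mathcal S_n(A)-\mathcal S_n(B)\|_2\le C|A\triangle B|^{1/2}. \tag{2.6}$$

Fix an integer $m$ and put $n'=\lfloor n/m\rfloor$. For large $n$, any convex set is within $C/m$ in measure of a union of cubes $(n'/n)Q_j$, whose indices can be chosen independently of $n$. By (BM) and (2.6), letting $n\to\infty$ and then $m\to\infty$, the finite-dimensional distributions of $\mathcal S_n$ converge to those of $\sigma W$.

For $q>r$, write $\varphi=\varphi'+\varphi''$ with $\varphi''=\Pi_{\ge q}\varphi$. Let $\mathcal S_n=\mathcal S_n'+\mathcal S_n''$ be the corresponding decomposition. By (2.4), the family $\{w^A:A\in\mathcal C\}$ satisfies the hypothesis of Theorem 2.2(ii) uniformly in $n$. Hence
$$\sup_n\Big\|\sup_{A\in\mathcal C}|\mathcal S_n''(A)|\Big\|_2\le C\|\varphi''\|_2\longrightarrow0\qquad(q\to\infty).$$

For fixed $q$, the function $\varphi'$ is a polynomial. By (2.2) and (2.5), Lemma 2.1 applies to a constant multiple of $\mathcal S_n'$, uniformly in $n$. Thus $\mathcal S_n$ is asymptotically equicontinuous in probability, and it converges in $\ell^\infty(\mathcal C)$ by [VW96, Theorems 1.5.4 and 1.5.7].

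Finally, the partial sum in the statement equals $\mathcal S_n([0,\lfloor nt\rfloor/n])$. By equicontinuity it has the same uniform limit as $\mathcal S_n([0,t])$. This limit is continuous, so the convergence also holds in $D([0,1]^d)$. ∎

## 3 Proof of Theorem 1.2

Fix $\ell\in\{1,2\}$ and write $Z=Z_\ell$. It suffices to consider even integers $p\ge8D$. Constants may depend on $p$ and on $\mathcal C$.

### 3.1 Chaos decomposition

The vector $Y(x)=(f_i(x),\sqrt2\,\nabla f_i(x))_{i\le\ell}$ is standard Gaussian in $\mathbb R^{3\ell}$. Put $\xi_k^{[q]}=\mathrm{proj}_qZ(Q_k)$ and $\xi_k^{[\ge q]}=\mathrm{proj}_{\ge q}Z(Q_k)$.

We use the expansion of [Not20, Theorem 2.3 and Section 2.3]; see also [NPR19, PV20]. For each $q\ge1$ there is a polynomial $P_q$ in the $q$-th chaos of $\mathbb R^{3\ell}$ such that
$$\xi_k^{[q]}=\int_{Q_k}P_q(Y(x))\,dx. \tag{3.1}$$
Moreover $P_q=0$ for odd $q$, and for some constant $c_\ell$,
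$$P_2(Y)=c_\ell\sum_{i\le\ell}\big(\|\nabla f_i\|^2-f_i^2\big)=c_\ell\sum_{i\le\ell}\operatorname{div}(f_i\nabla f_i). \tag{3.2}$$

By the asymptotics of $J_0,J_1,J_2$, the cross-covariance of $Y(x)$ and $Y(y)$ has norm $O((1+\|x-y\|)^{-1/2})$. Hence (2.3) gives
$$\big|\mathbb E[\xi_j^{[q]}\xi_k^{[q]}]\big|\le C_q(1+\|j-k\|)^{-q/2}. \tag{3.3}$$

### 3.2 Moment bounds for the chaotic projections

The variable $Z(Q_k)$ depends on infinitely many Gaussian variables, so Theorem 2.2 does not apply to it directly. Let $\mathcal F_K$ be generated by the derivatives of order at most $K$ of $f_1,\dots,f_\ell$ at the origin. The following lemma is proved in Appendix B.

**Lemma 3.1.** *For every $p<\infty$, one has $Z(Q_0)\in L^p$ and*
$$\big\|Z(Q_0)-\mathbb E[Z(Q_0)\mid\mathcal F_K]\big\|_p\le Ce^{-cK},\qquad K\ge1.$$

**Proposition 3.2.** *Let $w\in\mathcal B(V)$ be supported in $[-2R,2R]^2$. Then*
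$$\Big\|\sum_kw_k\xi_k^{[2]}\Big\|_p\le CV^{3/4},\qquad\Big\|\sum_kw_k\xi_k^{[4]}\Big\|_p\le C\sqrt{V\log R},\qquad\Big\|\sum_kw_k\xi_k^{[\ge6]}\Big\|_p\le C\sqrt V.$$

*Proof.* For $V<1$ the bounds follow from Minkowski's inequality and Lemma 3.1, so assume $V\ge1$. Uniformly in $j\in[-2R,2R]^2$, the sum $\sum_k|w_k|(1+\|j-k\|)^{-q/2}$ is $O(\sqrt V)$ for $q=2$, $O(\log R)$ for $q=4$, and $O(1)$ for $q=6$. By (3.3) and (2.2), this handles the chaoses of order $2$, $4$ and $6$. It remains to treat $\xi_k^{[\ge7]}$.

Choose an orthonormal basis $X_0^K$ of the Gaussian space spanned by the derivatives that generate $\mathcal F_K$. Let $X_k^K$ be its translate to the point $k\in\mathbb Z^2$. We first bound the correlations between these vectors.

Let $\lambda$ be the uniform probability measure on the unit circle, which is the spectral measure of $f_i$. A real linear combination of derivatives of $f_i$ of order at most $K$ corresponds to a trigonometric polynomial $P$ of degree at most $K$, and has variance $\|P\|^2_{L^2(\lambda)}$. Two such combinations of unit variance, taken at $j$ and at $k$, have covariance
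$$\int P(\omega)\overline{P'(\omega)}\,e^{i\langle j-k,\omega\rangle}\,\lambda(d\omega).$$
The function $P\overline{P'}$ has at most $4K+1$ non-zero Fourier coefficients, each of modulus at most one. Moreover $|J_m(x)|\le x^{-1/3}$ for all integers $m$ and all $x>0$ [Lan00]. Since $f_1$ and $f_2$ are independent, we obtain
$$\theta_{jk}\le(4K+1)\,\|j-k\|^{-1/3}\qquad(j\ne k).$$
With $r=7$, the family $(X_k^K)_k$ therefore has $\Theta\le CK^7$.

Define functions $h_K$ by $h_1(X_0^1)=\mathbb E[Z(Q_0)\mid\mathcal F_1]$ and
$$h_K(X_0^K)=\mathbb E[Z(Q_0)\mid\mathcal F_K]-\mathbb E[Z(Q_0)\mid\mathcal F_{K-1}],\qquad K\ge2.$$
Lemma 3.1 gives $\|h_K\|_p\le Ce^{-cK}$. By stationarity, $\xi_k^{[\ge7]}=\sum_K(\Pi_{\ge7}h_K)(X_k^K)$ in $L^2$. Applying Theorem 2.2(i) for each $K$ yields
$$\Big\|\sum_kw_k\xi_k^{[\ge7]}\Big\|_p\le C\sqrt V\sum_{K\ge1}K^{14}e^{-cK}\le C\sqrt V.\qquad∎$$

For Borel sets $A\subset[0,1]^2$, define
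$$w_k^A=|RA\cap Q_k|,\qquad G_R(A)=\sum_kw_k^A\,\xi_k^{[\ge4]}.$$
The map $A\mapsto G_R(A)$ is additive and is continuous for $|A\triangle B|$. Proposition 3.2 gives
$$\|G_R(A)-G_R(B)\|_p\le CR\sqrt{\log R}\;|A\triangle B|^{1/2}. \tag{3.4}$$
Hence, by Lemma 2.1 and with suprema taken over $\mathcal C$,
$$\Big\|\sup_A|G_R(A)|\Big\|_p\le CR\sqrt{\log R},\qquad\Big\|\sup_{|A\triangle B|\le\varepsilon}|G_R(A)-G_R(B)|\Big\|_p\le C\varepsilon^{1/4}R\sqrt{\log R}. \tag{3.5}$$

### 3.3 Contribution of the second chaos and of the boundary

**Proposition 3.3.** *One has*
$$\Big\|\sup_{A\in\mathcal C}\big|Z(RA)-m_\ell R^2|A|-G_R(A)\big|\Big\|_p\le CR.$$

*Proof.* Let $\mathcal N\subset\mathcal C$ be a $\delta$-net with $\delta=1/R$ and $\#\mathcal N\le C_0R^D$. For $B\in\mathcal N$, let $\Gamma_B$ be the set of $k$ such that $Q_k$ meets $R(B^+\setminus B^-)$. These squares lie within a bounded distance of the boundary of the convex set $RB$, so $\#\Gamma_B\le CR$. By connectedness, every other square is contained in $RB^-$ or is disjoint from $RB^+$.

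Let $A\in\mathcal C$ be within distance $\delta$ of $B$. If $k\notin\Gamma_B$, then $Z(RA\cap Q_k)=w_k^BZ(Q_k)$ by (2.4). If $k\in\Gamma_B$, both quantities lie in $[0,Z(Q_k)]$. Also $|A\triangle B|\le C/R$. It follows that
$$\big|Z(RA)-m_\ell R^2|A|-G_R(A)\big|\le CR+|U_B|+|U_B'|+|G_R(A)-G_R(B)|, \tag{3.6}$$
where
$$U_B=\sum_{k\in\Gamma_B}\big(Z(Q_k)-m_\ell\big),\qquad U_B'=\sum_kw_k^B\,\xi_k^{[2]}.$$

Proposition 3.2 with $V=CR$ gives $\|U_B\|_p\le CR^{3/4}$.

For $U'_B$ we use the cancellation. By (3.2) and Green's identity, $\xi_k^{[2]}$ is the outward flux of $c_\ell\sum_if_i\nabla f_i$ through the four edges of $Q_k$. Thus $U_B'$ is a linear combination of fluxes through lattice edges. The coefficient of an edge is the difference of the weights $w^B$ of its two adjacent squares, and it vanishes unless one of them belongs to $\Gamma_B$. So only $O(R)$ edges contribute, with coefficients bounded by one.

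Each flux belongs to the second chaos. By (2.3), two fluxes at distance $u$ have covariance $O((1+u)^{-1})$. Hence $\|U_B'\|_2^2\le CR^{3/2}$, and (2.2) gives $\|U_B'\|_p\le CR^{3/4}$.

Taking the maximum over the net,
$$\Big\|\max_{B\in\mathcal N}\big(|U_B|+|U'_B|\big)\Big\|_p\le CR^{D/p+3/4}\le CR.$$
By (3.5), the supremum of the last term in (3.6) has $L^p$-norm $O(R^{3/4}\sqrt{\log R})$. ∎

### 3.4 Finishing the proof

Put $\widetilde G_R=G_R/(\sigma_\ell R\sqrt{\log R})$. By Proposition 3.3,
$$\Big\|\sup_{A\in\mathcal C}|\mathcal X_R^{(\ell)}(A)-\widetilde G_R(A)|\Big\|_p\le\frac C{\sqrt{\log R}}. \tag{3.7}$$
Together with (3.5), this proves (ii).

Apply (3.7) to the admissible family of all axis-parallel rectangles. By (PV), the finite-dimensional distributions of $\widetilde G_R$ on rectangles converge to those of $W$. By additivity, the same holds on finite unions of rectangles. Convex sets can be approximated in measure by such unions, so (3.4) extends the convergence to $\mathcal C$.

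By (3.5), $\widetilde G_R$ is asymptotically equicontinuous, and therefore converges to $W$ in $\ell^\infty(\mathcal C)$. Relation (3.7) transfers this to $\mathcal X_R^{(\ell)}$. For the rectangles $[0,t]$, uniform convergence to a continuous limit implies convergence in $D([0,1]^2)$. This proves (i). ∎

## Appendix A. Proof of Theorem 2.2

### A.1 Proof of the Rosenthal inequality

The case $p=2$ is (2.5), so let $p\ge4$. Constants depend only on $p$ and $r$. By homogeneity, we may assume that $\|h\|_2\le1$ and $\|h\|_p\le V^{1/2-1/p}$. We must then prove the bound $C\Theta^2\sqrt V$.

*Step 1: reduction to rank $2r$.* By (2.2) and (2.5), the chaoses of order $r\le q<2r$ contribute at most $C\sqrt{\Theta V}$. It remains to treat $\psi=\Pi_{\ge2r}h$. We have $\|\psi\|_2\le1$, and $\|\psi\|_p\le CV^{1/2-1/p}$ by (2.2). Interpolation gives
$$\|\psi\|_s\le CV^{1/2-1/s},\qquad2\le s\le p. \tag{A.1}$$

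*Step 2: singular pairs.* Call a pair $j\ne k$ *singular* if $\theta_{jk}>p^{-3}$. Each index belongs to at most $p^{3r}\Theta$ singular pairs. A greedy colouring therefore splits $I$ into at most $p^{3r}\Theta+1$ classes, none of which contains a singular pair. By Minkowski's inequality, it suffices to prove that
$$\mathbb E\big[S(w,\psi)^p\big]\le C\,\Theta^pV^{p/2} \tag{A.2}$$
when $I$ contains no singular pair.

Expand the power and group equal indices. The left side of (A.2) becomes a sum, over the partitions of $\{1,\dots,p\}$ with block sizes $b_1,\dots,b_t$, of the terms
$$\sum_{k_1,\dots,k_t\ \mathrm{distinct}}\ \prod_{i=1}^tw_{k_i}^{b_i}\;\mathbb E\Big[\prod_{i=1}^t\psi(X_{k_i})^{b_i}\Big]. \tag{A.3}$$
For $t=1$, this is at most $V\|\psi\|_p^p\le CV^{p/2}$. From now on $t\ge2$, so that $b_i\le p-1$.

*Step 3: non-singular tuples.* Fix distinct indices $k_1,\dots,k_t$ and set
$$\vartheta_i=\max_{l\ne i}\theta_{k_ik_l}\le p^{-3},\qquad a_i=\sqrt{p\,\vartheta_i}.$$
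Let $\Sigma_{il}$ be the cross-covariance of $X_{k_i}$ and $X_{k_l}$. Consider the block matrix with identity diagonal blocks and off-diagonal blocks $\Sigma_{il}/(a_ia_l)$, read as zero if $a_ia_l=0$. Since $\theta_{k_ik_l}\le\sqrt{\vartheta_i\vartheta_l}$, the off-diagonal blocks have norm at most $1/p$. As $t\le p$, the matrix is positive definite.

Let $(Y_i)_{i\le t}$ be a centred Gaussian family with this covariance. Let $(Y_i')_{i\le t}$ be independent standard Gaussian vectors, independent of $(Y_i)$. Then $(X_{k_i})_i$ has the same law as $(a_iY_i+\sqrt{1-a_i^2}\,Y_i')_i$. Integrating out the $Y_i'$ and using Hölder's inequality,
$$\Big|\mathbb E\prod_i\psi(X_{k_i})^{b_i}\Big|=\Big|\mathbb E\prod_i\big(T_{a_i}\psi^{b_i}\big)(Y_i)\Big|\le\prod_i\|T_{a_i}\psi^{b_i}\|_p. \tag{A.4}$$

If $b_i=1$, write $T_{a_i}=T_{1/\sqrt p}\,T_{a_i\sqrt p}$. Since $\psi$ has rank at least $2r$, (2.1) gives
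$$\|T_{a_i}\psi\|_p\le\|T_{a_i\sqrt p}\,\psi\|_2\le(p^2\vartheta_i)^r.$$

If $b_i\ge2$, apply (2.1) with $s=1+p^2\vartheta_i\le1+1/p$. Then $2\le b_is\le p$, so (A.1) gives
$$\|T_{a_i}\psi^{b_i}\|_p\le\|\psi\|_{b_is}^{b_i}\le CV^{b_i/2-1/s}\le CV^{b_i/2-1}\,V^{p^2\vartheta_i}.$$
When $\vartheta_i\log V\le1$, the factor $V^{p^2\vartheta_i}$ is bounded. Otherwise, since $p^2\vartheta_i\le1/4$, it is at most $V^{1/4}(\vartheta_i\log V)^r\le CV^{1/2}\vartheta_i^r$.

In all cases we have shown that
$$\|T_{a_i}\psi^{b_i}\|_p\le CV^{b_i/2}\Big(V^{-1}+V^{-1/2}\sum_{l\ne i}\theta_{k_ik_l}^r\Big). \tag{A.5}$$

*Step 4: summation.* By (A.4) and (A.5), the absolute value of (A.3) is at most
$$CV^{p/2}\sum_{k_1,\dots,k_t}\ \prod_{i=1}^t|w_{k_i}|\Big(V^{-1}+V^{-1/2}\sum_{l\ne i}\theta_{k_ik_l}^r\Big),$$
where the indices are no longer required to be distinct.

Expand the product. Each term is described by a directed graph on $\{1,\dots,t\}$. A vertex $i$ either has no outgoing edge and carries the factor $V^{-1}$, or points to one vertex $l\ne i$ and carries the factor $V^{-1/2}\theta^r_{k_ik_l}$. The sum over the indices factorises over the connected components.

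A component either contains a vertex of the first kind or has at least two vertices of the second kind. Since $V\ge1$, its powers of $V$ multiply to at most $V^{-1}$.

In a component with $v$ vertices, keep the factors $\theta^r$ along a spanning tree and keep $|w|$ at one vertex. Bound the other factors $\theta^r$ and $|w|$ by one. Summing successively over the leaves gives at most $V\Theta^{v-1}$.

Each component thus contributes at most $\Theta^{v-1}$. The number of graphs and of partitions depends only on $p$, so (A.2) follows. ∎

### A.2 Proof of the maximal inequality

Assume $\|\psi\|_2=1$ and fix an even integer $p\ge\max(2,8D)$. Let $J=\lfloor\log_2N\rfloor$. For $0\le j\le J$ put
$$V_j=2^{-j}N\ge1,\qquad\psi_j=\psi\,\mathbf 1\{|\psi|\le\sqrt{V_j}\},$$
and for $j<J$ put $g_j=|\psi_j-\psi_{j+1}|$.

*Step 1: low chaoses created by truncation.* Let $V\ge1$ and let $g$ satisfy $|g|\le|\psi|\,\mathbf 1\{|\psi|>\sqrt{V/2}\}$. For $1\le s\le2$ we have $\|g\|_s\le CV^{1/2-1/s}$. Given $0\le q<r$, choose $1/s=1-q/(2r)$. Then (2.2) gives
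$$\|\Pi_qg\|_2\le CV^{-1/2+q/(2r)}.$$
By (2.2) and (2.5), every $v\in\mathcal B(3V)$ satisfies
$$\|S(v,\Pi_qg)\|_p\le C\sqrt{\Theta V},\qquad0\le q<r. \tag{A.6}$$

Now let $h$ be $\psi_j$ or $g_j$. Then $\|h\|_2\le1$ and $\|h\|_p\le V_j^{1/2-1/p}$, so part (i) controls $\Pi_{\ge r}h$. The chaoses of order $q<r$ are controlled by (A.6). For $h=g_j$ this is direct. For $h=\psi_j$ we use that $\Pi_q\psi_j=-\Pi_q(\psi-\psi_j)$. Hence
$$\|S(v,h)\|_p\le C\Theta^2\sqrt{V_j},\qquad v\in\mathcal B(3V_j),\quad h\in\{\psi_j,g_j\}. \tag{A.7}$$

*Step 2: chaining.* For $w\in\mathcal W$, choose a bracket of level $j$ containing $w$. Let $w^j$ be its lower end and $\Delta^j$ the difference of its two ends. Put $w^{-1}=0$. Then
$$0\le w-w^j\le\Delta^j,\qquad\Delta^j\in\mathcal B(V_j),\qquad w^j-w^{j-1}\in\mathcal B(3V_j).$$
Summation by parts gives
$$\begin{aligned}S(w,\psi)={}&S(w,\psi-\psi_0)+\sum_{j=0}^JS(w^j-w^{j-1},\psi_j)\\&+\sum_{j=0}^{J-1}S(w-w^j,\psi_j-\psi_{j+1})+S(w-w^J,\psi_J).\end{aligned}$$

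The first term is bounded in absolute value by $\sum_k|\psi-\psi_0|(X_k)$, which does not depend on $w$. This sum has $L^2$-norm at most $C\sqrt{\Theta N}$, by (2.5) for the chaoses of order at least $r$ and by (A.6) with $V=N$ for the others. The last term is at most $V_J^{3/2}\le2^{3/2}$ in absolute value.

In the second sum, $|S(w-w^j,\psi_j-\psi_{j+1})|\le S(\Delta^j,g_j)$. As $w$ varies, the pair $(w^j-w^{j-1},\Delta^j)$ takes at most $C_1^22^{2Dj}$ values. By (A.7), the supremum over $w$ of the two sums has $L^p$-norm at most
$$C\Theta^2\sum_{j\ge0}2^{2Dj/p}\sqrt{2^{-j}N}\le C\Theta^2\sqrt N.\qquad∎$$

## Appendix B. Proof of Lemma 3.1

Every derivative of $f_i$ has variance at most one. If $f_i^K$ denotes the Taylor polynomial of degree $K$ at the origin, it follows that $\mathbb E\|f_i\|_{C^2([0,1]^2)}<\infty$ and
$$\mathbb E\|f_i-f_i^K\|_{C^2([0,1]^2)}\le C\sum_{m>K}\frac{m^22^m}{m!}\le Ce^{-3K}. \tag{B.1}$$

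If $\ell=2$, let $U=[0,1]^2$. If $\ell=1$, let $U$ be any segment in $[0,1]^2$, parametrised by arc length. The constants below do not depend on $U$. Let $F$ and $F^K$ be the restrictions to $U$ of $(f_i)_{i\le\ell}$ and $(f_i^K)_{i\le\ell}$. Let $\mathsf n$ be the number of zeros of $F$, and let $\mathsf n_K$ be the minimum of $K^\ell$ and the number of zeros of $F^K$. The variable $\mathsf n_K$ is $\mathcal F_K$-measurable.

*Step 1: a stable event.* Put $\delta=e^{-K}$ and $M=e^{K/20}$. Let $\Omega_K$ be the event on which
$$\|F\|_{C^2}\le M,\qquad\|F-F^K\|_{C^1}\le\delta^2,\qquad\min_{\partial U}\|F\|>\delta,\qquad\min_U\big(\|F\|+|\det DF|\big)>\delta.$$
By Markov's inequality and (B.1), the first two conditions fail with probability at most $C/M$.

At a fixed point, $F$ and $DF$ are independent. The variable $\det DF$ is Gaussian if $\ell=1$ and has a Laplace law if $\ell=2$. Thus $(F,\det DF)$ has a bounded density on $\mathbb R^{\ell+1}$.

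Suppose that the first condition holds and the fourth fails. Then $\|F\|+|\det DF|\le CM^2\delta$ at some point of a fixed $\delta$-net of $U$. This has probability at most $C\delta^{-\ell}(M^2\delta)^{\ell+1}\le CM^6\delta$.

In the same way, a net of $\partial U$ shows that the first condition holds and the third fails with probability at most $C\delta^{1-\ell}(M\delta)^\ell\le CM^2\delta$. Altogether,
$$\mathbb P(\Omega_K^c)\le Ce^{-K/20}.$$

*Step 2: the number of zeros is unchanged.* On $\Omega_K$, consider $F_t=F+t(F^K-F)$ for $t\in[0,1]$. At a zero of $F_t$ we have $\|F\|\le\delta^2$. Such a zero is therefore not on $\partial U$, and for large $K$ it satisfies
$$|\det DF_t|\ge\delta-CM\delta^2>0.$$
By compactness and the implicit function theorem, the number of zeros of $F_t$ does not depend on $t$. The zeros of $F^K$ in $U$ are non-degenerate, so there are at most $K^\ell$ of them by Bézout's theorem. Hence $\mathsf n=\mathsf n_K$ on $\Omega_K$.

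*Step 3: conclusion.* We have shown that
$$\mathbb P(\mathsf n>K^\ell)\le\mathbb P(\mathsf n\ne\mathsf n_K)\le Ce^{-K/20}.$$
Thus all moments of $\mathsf n$ are finite. By the Cauchy–Schwarz inequality,
$$\|\mathsf n-\mathsf n_K\|_p\le\big(\|\mathsf n\|_{2p}+K^\ell\big)\,\mathbb P(\mathsf n\ne\mathsf n_K)^{1/(2p)}\le Ce^{-cK}.$$

If $\ell=2$, then $Z(Q_0)=\mathsf n$ almost surely. If $\ell=1$, Crofton's formula expresses $Z(Q_0)$ as the integral of $\mathsf n$ over the chords $U$ of the square, with respect to a finite measure, and we apply Minkowski's inequality.

In both cases, $Z(Q_0)$ belongs to $L^p$ and is within $Ce^{-cK}$ in $L^p$ of an $\mathcal F_K$-measurable variable. Since conditional expectation is a contraction of $L^p$, the lemma follows. ∎

## References

[AP86] K. S. Alexander and R. Pyke. A uniform central limit theorem for set-indexed partial-sum processes with finite variance. *Ann. Probab.* 14, 1986.

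[Ber02] M. V. Berry. Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature. *J. Phys. A* 35, 2002.

[BH02] S. Ben Hariz. Limit theorems for the non-linear functional of stationary Gaussian processes. *J. Multivariate Anal.* 80, 2002.

[BM83] P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* 13, 1983.

[BS13] J.-M. Bardet and D. Surgailis. Moment bounds and central limit theorems for Gaussian subordinated arrays. *J. Multivariate Anal.* 114, 2013.

[CS89] D. Chambers and E. Slud. Central limit theorems for nonlinear functionals of stationary Gaussian processes. *Probab. Theory Related Fields* 80, 1989.

[DNPR19] F. Dalmao, I. Nourdin, G. Peccati and M. Rossi. Phase singularities in complex arithmetic random waves. *Electron. J. Probab.* 24, 2019.

[GPS26] L. Gass, G. Peccati and M. Stecconi. Scars in random waves and the FGF 1/2 universality class. arXiv:2606.07842.

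[Gro26] F. Grotto. The missing central limit theorems for local functionals of Berry's random wave model. arXiv:2606.06489.

[Jan97] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[Lan00] L. J. Landau. Bessel functions: monotonicity and bounds. *J. London Math. Soc.* 61, 2000.

[MPZ26] P. Mansanarez, G. Poly and G. Zheng. Breuer–Major–Donsker invariance principle. Preprint, 2026 (cited from memory).

[NN20] I. Nourdin and D. Nualart. The functional Breuer–Major theorem. *Probab. Theory Related Fields* 176, 2020.

[Not20] M. Notarnicola. Fluctuations of nodal sets on the 3-torus and general cancellation phenomena. arXiv, April 2020.

[NPR19] I. Nourdin, G. Peccati and M. Rossi. Nodal statistics of planar random waves. *Comm. Math. Phys.* 369, 2019.

[NPV23] M. Notarnicola, G. Peccati and A. Vidotto. Functional convergence of Berry's nodal lengths: approximate tightness and total disorder. *J. Stat. Phys.* 190, 2023.

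[NS16] F. Nazarov and M. Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. *J. Math. Phys. Anal. Geom.* 12, 2016.

[ORW08] F. Oravecz, Z. Rudnick and I. Wigman. The Leray measure of nodal sets for random eigenfunctions on the torus. *Ann. Inst. Fourier* 58, 2008.

[Oss87] M. Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* 15, 1987.

[PV20] G. Peccati and A. Vidotto. Gaussian random measures generated by Berry's nodal sets. *J. Stat. Phys.* 178, 2020.

[Sal51] R. Salem. On singular monotonic functions whose spectrum has a given Hausdorff dimension. *Ark. Mat.* 1, 1951.

[Sou01] P. Soulier. Moment bounds and central limit theorem for functions of Gaussian vectors. *Statist. Probab. Lett.* 54, 2001.

[Taq77] M. S. Taqqu. Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. *Z. Wahrsch. Verw. Gebiete* 40, 1977.

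[VW96] A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
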